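\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\W}{\mathsf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}_H}
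\newcommand{\Law}{\operatorname{Law}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Hydrostatic approximation of the 3D stochastic Navier--Stokes equations, uniformly in time and to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations under location uncertainty in a layer of aspect ratio $\eps$, with a bidimensional transport noise of arbitrary size. Their convergence to the stochastic primitive equations is known on bounded time intervals. In the presence of a non-degenerate random force, we prove that the law of every Leray--Hopf martingale solution with smooth initial datum stays within $O(\eps^2)$ of the law of the primitive equations for all times. For any finite-energy datum, the long-time statistics are those of the hydrostatic invariant measure, up to the same error. For each $N$ and smooth enough noise, a globally well-posed model with a relaxed hydrostatic balance brings both errors down to $O(\eps^{2N+2})$. Finally, with no non-degeneracy assumption, strong Navier--Stokes solutions live longer than any power of $1/\eps$, except with a probability smaller than any power of $\eps$.
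\end{abstract}

\section{Introduction}

Ocean and climate models are run far beyond the horizon of predictability, and what is expected from them is statistics. Most of them rest on the primitive equations, in which the vertical momentum equation is replaced by the hydrostatic balance. Noise is often added to account for the unresolved scales. One would therefore like to know whether the hydrostatic approximation gives the right statistics over unbounded times, what its error is, and whether this error can be reduced without returning to the Navier--Stokes equations.

The location uncertainty (LU) approach \cite{Mem} represents the unresolved velocity by a transport noise. The resulting 3D Navier--Stokes equations have global martingale solutions \cite{DHM}, whose regularity and uniqueness are unknown. The primitive equations are globally well-posed in the deterministic case \cite{CT}, and also with a transport noise whose horizontal part does not depend on depth \cite{AHHS}. Filtered models with a relaxed hydrostatic balance were introduced in \cite{DMM1}.

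In the deterministic setting, the small aspect ratio limit was justified in \cite{AG,LT}. The estimate of Li and Titi \cite{LT} is uniform in time, but it concerns unforced flows, which decay. Debussche, M\'emin and Moneyron \cite{DMM2} treated the LU equations, with a coefficient $\alpha$ that amplifies the noise in the vertical momentum equation. On a fixed time interval and up to a stopping time, they bound the mean square error by $O((1+\alpha^4)\eps^2)$, and by $O((1+\alpha^2)\eps^2)$ when both systems are filtered. They also show that the lifespan of strong solutions tends to infinity in probability. They point out that the unboundedness of the noise prevents conclusions as strong as the deterministic ones.

The long-time behaviour of the limit system has been studied separately. Invariant measures were constructed in \cite{GKVZ}. Unique ergodicity is known for non-degenerate white noise \cite{DZZ,Ag} and for bounded degenerate noise \cite{BGN}, and Lin, Liu and Lu \cite{LLL} recently obtained exponential mixing for degenerate Brownian forcing. For the 3D Navier--Stokes equations, suitable Markov solutions are ergodic \cite{DPD,FR}, but different solutions are not known to share their statistics. In thin domains, convergence of stationary statistics was proved in \cite{CK} for random kicks, in a regime where the limit is the 2D Navier--Stokes system. We know of no result that relates the long-time statistics of the Navier--Stokes equations to those of the primitive equations.

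We prove such a result here. Let $\kappa=(1+\alpha)\eps$. Theorem \ref{thm1} states that, under a non-degenerate force, the primitive equations approximate \emph{every} Leray--Hopf solution in law with error $O(\kappa^2)$, \emph{uniformly in time}. It also shows that an explicit hierarchy of hydrostatic-type models reaches the accuracy $O(\kappa^{2N+2})$. The Navier--Stokes equations are not regularised, and their solutions may become singular or non-unique. Theorem \ref{thm2} needs no non-degeneracy. It bounds the probability of blow-up before time $T\ge1$ by $C_pT\kappa^p$, for every $p$.

The usual route to such statements combines mixing with a finite-time comparison \cite{HM08,FGR}. Here it does not give an algebraic rate, because the Gr\"onwall factor of the primitive equations is not known to have any finite moment. We avoid this factor altogether. The hydrostatic solution is pulled towards the Navier--Stokes solution by a feedback whose gain and bandwidth grow with its own Sobolev norm. Both the distance and the feedback then have the size of the neglected terms, up to polynomial factors. The feedback is removed by Girsanov's theorem, and its effect is summable in time by mixing. When a rare event breaks the comparison, the weak solution is captured again within a polylogarithmic time.

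Several ingredients come from earlier work. Low-mode feedback goes back to \cite{FP,AOT}, and its combination with a change of measure is the generalised coupling method \cite{GMR,BKS,KS}. A damping that depends on the solution appears in \cite{DPD}, and singular gains in \cite{Wang}. The relative energy is that of \cite{LT,DMM2}. The polynomial moments we need are obtained by refining the pressure estimates of \cite{CT,GKVZ,Ka}.

Sections \ref{sLU} and \ref{sEq} present the noise and the equations. Section \ref{sAbs} gives the abstract setting and the main results. Section \ref{sPE} collects the estimates on the hydrostatic models, and Sections \ref{sP1} and \ref{sP2} prove the two theorems.

\section{The LU formalism}\label{sLU}

Let $\T=\mathbb R/2\pi\mathbb Z$, and write $(x_H,z)$ for the points of $\T^2\times\T$. The unresolved velocity is $\sum_k\phi_k\,d\beta_k$, where the $\beta_k$ are independent Brownian motions. As in \cite{DMM2}, the noise is bidimensional: the $\phi_k:\T^2\to\mathbb R^2$ are divergence-free. We also assume that the It\^o--Stokes drift $u_s=\frac12\nabla_H\cdot\sum_k\phi_k\otimes\phi_k$ is divergence-free. With
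\[
T_k=\phi_k\cdot\nabla_H,\qquad \cD=\tfrac12\sum_kT_k^2+u_s\cdot\nabla_H ,
\]
the LU derivative of a quantity $y$ along a velocity $u$ is $dy+(u\cdot\nabla y-\cD y)dt+\sum_kT_ky\,d\beta_k$.

We allow a force $dZ=f\,dt+\sum_kh_k\,d\beta_k$, with components $Z^v$ and $Z^\theta$ acting on the horizontal velocity and on the tracer. The model of \cite{DMM2} is the case $f=0$, $h_k=(\Delta\phi_k,0)$. Some of the $\phi_k$ may vanish, so $Z$ may contain a part independent of the transport noise.

\section{Scaled Navier--Stokes equations and primitive equations}\label{sEq}

Let $u=(v,w)$ be the rescaled velocity, $\theta$ the tracer and $dp$ the semimartingale pressure. For $\eps>0$ and $\alpha\ge0$, the scaled LU Navier--Stokes equations are
\begin{equation}\label{NS}
\begin{aligned}
&dv+(u\cdot\nabla v-\Delta v-\cD v)dt+\textstyle\sum_kT_kv\,d\beta_k+\nabla_Hdp=dZ^v,\\
&\eps^2\big[dw+(u\cdot\nabla w-\Delta w-\alpha^2\cD w)dt+\alpha\textstyle\sum_kT_kw\,d\beta_k-dZ^w\big]+\partial_zdp+\theta\,dt=0,\\
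&d\theta+(u\cdot\nabla\theta-\Delta\theta-\cD\theta)dt+\textstyle\sum_kT_k\theta\,d\beta_k=dZ^\theta,\qquad \nabla\cdot u=0 .
\end{aligned}
\end{equation}
Here $Z^w=-\int_0^z\dv Z^v$, so that the force is divergence-free. The primitive equations are obtained by deleting the bracket.

The domain is $\T^2\times(0,\pi)$, with the rigid-lid conditions $\partial_zv=0$ and $w=\theta=0$ at $z=0,\pi$. By reflection we work on $\T^3$, with $v$ even and $w,\theta$ odd in $z$. Throughout,
\[
\kappa=(1+\alpha)\eps\le\tfrac12,
\]
and constants never depend on $\eps$ or $\alpha$.

\section{Abstract formulation of the problem}\label{sAbs}

\subsection{Function spaces}

All tori carry the normalised measure, and a bar denotes the average in $z$. Let $H$ be the space of $X=(v,\theta)\in L^2(\T^3;\mathbb R^3)$ with the above parities such that $\dv\bar v=0$ and $\int v=0$. We write $\jp{\cdot,\cdot}$ and $|\cdot|$ for the $L^2$ product and norm, and $\bP$ for the orthogonal projection onto $H$. Set $A=-\Delta$, $\|y\|_j=|A^{j/2}y|$ and $H^j=H\cap H^j(\T^3)$.

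The vertical velocity is $w=\W X:=-\int_0^z\dv v$, and we put $u(X)=(v,\W X)$. The operator $\W$ is a Fourier multiplier, with adjoint $\W^*r=\bP(-\nabla_H\int_0^zr,0)$ on odd scalars. Poincar\'e's inequality in $z$ gives
\begin{equation}\label{poinc}
\|\W X\|_j\le\|X\|_{j+1},\qquad 2|\jp{\theta,\W X}|\le\|X\|_1^2 .
\end{equation}
With $[y]_{a,b}$ the norm of $L^a(\T^2;L^b(\T))$, we shall use the classical inequalities
\begin{equation}\label{aniso}
[y]_{4,2}^2\le C|y|\,\|y\|_{H^1},\qquad [y]_{a,\infty}\le C([y]_{a,2}+[\partial_zy]_{a,2}),\qquad[\W X]_{a,\infty}\le C[\nabla_HX]_{a,2}.
\end{equation}

Our assumptions on the noise are the following.
\begin{itemize}
\item[(H$_m$)] $f,h_k\in H^m$ and $\sum_k\big(\|\phi_k\|_{C^{m+2}}^2+\|h_k\|_m^2\big)<\infty$.
\item[(ND)] There are $c,s_0>0$, an orthonormal basis $(e_j)$ of $H$ with $Ae_j=\lambda_je_j$, and indices $k(j)$, such that $\phi_{k(j)}=0$ and $h_{k(j)}=b_je_j$ with $|b_j|\ge c\lambda_j^{-s_0/2}$.
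\end{itemize}
They are compatible as soon as $s_0>m+3/2$. Neither requires any smallness.

Under (H$_m$), for $0\le j\le m$ and $y$ of zero mean,
\begin{equation}\label{comm}
\sum_k\|T_ky\|_j^2+2\jp{\cD y,A^jy}\le C\|y\|_j^2,\qquad\sum_k\jp{T_ky,A^jy}^2\le C\|y\|_j^4 ,
\end{equation}
and both left-hand sides vanish for $j=0$. Indeed, let $\partial$ be a derivative of order $j$ and $S=[\partial,T_k]$. Since $T_k$ is skew,
\[
|\partial T_ky|^2+\jp{\partial T_k^2y,\partial y}=|Sy|^2+\jp{[S,T_k]y,\partial y},\qquad\jp{\partial T_ky,\partial y}=\jp{Sy,\partial y}.
\]
Both $S$ and $[S,T_k]$ have order $j$. The drift $u_s$ is handled by the second identity.

\subsection{Projected equations and higher order models}

Let $\cN(X)=\bP(u\cdot\nabla X-\cD X)+\W^*\theta$. The primitive equations read
\[
dX+(AX+\cN(X))dt+\sum_k\bP T_kX\,d\beta_k=dZ .
\]
For the Navier--Stokes equations we use, as in \cite{DMM2}, the scaled product
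\[
(X,Y)_\eps=\jp{X,Y}+\eps^2\jp{\W X,\W Y}=\jp{JX,Y},\qquad J=I+\eps^2\W^*\W .
\]
Its norm is $|\cdot|_\eps$. We set $\|X\|_{j,\eps}=|A^{j/2}X|_\eps$ and call $H^j_\eps$ the corresponding space. Testing \eqref{NS} against $(Y,\W Y)$ removes the pressure and gives
\begin{equation}\label{SNS}\tag{SNS}
dX+(AX+\cN_\eps(X))dt+\sum_k\cT_kX\,d\beta_k=dZ,
\end{equation}
where
\[
(\cN_\eps(X),Y)_\eps=\jp{\cN(X),Y}+\eps^2\jp{u\cdot\nabla w-\alpha^2\cD w,\W Y},\qquad(\cT_kX,Y)_\eps=\jp{T_kX,Y}+\alpha\eps^2\jp{T_kw,\W Y}.
\]
Each $\cT_k$ is skew for $(\cdot,\cdot)_\eps$. By the Cauchy--Schwarz inequality, $\|\cT_kX\|_{j,\eps}^2\le\|T_kX\|_j^2+\alpha^2\eps^2\|T_kw\|_j^2$. In particular,
\begin{equation}\label{Tk}
\sum_k|\cT_kX|_\eps^2\le\mathfrak a(X):=\sum_k\big(|T_kX|^2+\alpha^2\eps^2|T_kw|^2\big),\qquad|\cT_kX|_\eps\le C\|\phi_k\|_{L^\infty}\|X\|_2 .
\end{equation}

The two systems are related by the exact formulas
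\begin{equation}\label{exact}
\cN_\eps(X)=\cN(X)+\eps^2J^{-1}\W^*r(X),\qquad\cT_kX=\bP T_kX+\eps^2J^{-1}\W^*r_k(X),
\end{equation}
with
\[
r(X)=u\cdot\nabla w-\alpha^2\cD w-\W\cN(X),\qquad r_k(X)=\alpha T_kw-\W\bP T_kX .
\]
We truncate the Neumann series of $\eps^2J^{-1}\W^*$ to
\[
E_N=\sum_{j=1}^N\eps^{2j}(-\W^*\W)^{j-1}\W^*,\qquad E_0=0 .
\]
Let $n=\kappa^{-1/5}$, and let $\cS$ be the projection on the frequencies of modulus at most $n$. Fix a smooth $\chi:\mathbb R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The model of order $N$ is
\begin{equation}\label{PEN}\tag{PE$_N$}
dX+(AX+\cN(X)+\cC(X))dt+\sum_k(\bP T_kX+\cC_k(X))\,d\beta_k=dZ,
\end{equation}
\[
\cC(X)=\chi(|X|/n)\,\cS E_Nr(\cS X),\qquad\cC_k(X)=\chi(|X|/n)\,\cS E_Nr_k(\cS X).
\]

The model (PE$_0$) is the system of primitive equations. Up to the filter and the cut-off, (PE$_1$) uses the relaxed balance
\[
\partial_zdp+\theta\,dt=-\eps^2\Big(r\,dt+\sum_kr_k\,d\beta_k\Big).
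\]
This balance contains the transport and diffusion terms of the weak hydrostatic hypothesis of \cite{DMM1,DMM2}, together with the rest of the vertical acceleration. The operators $E_N$ involve only horizontal derivatives and vertical integrals, so no three-dimensional pressure equation is ever solved.

\subsection{Main results}

\begin{definition}
A \emph{Leray--Hopf solution} of \eqref{SNS} consists of a stochastic basis $(\Omega,(\cF_t),\PP,(\beta_k))$ and an adapted process $X$, with paths in $C_w(\mathbb R_+;H^0_\eps)\cap L^2_{loc}(\mathbb R_+;H^1_\eps)$, that satisfies \eqref{SNS} against smooth test functions. It is required that almost surely, for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{multline}\label{EI}
|X(t)|_\eps^2+\int_s^t\big(2\|X\|_{1,\eps}^2+2\jp{\theta,w}+\mathfrak a(X)\big)\\
\le|X(s)|_\eps^2+\int_s^t\Big(2(f,X)_\eps+\sum_k|h_k-\cT_kX|_\eps^2\Big)+2\sum_k\int_s^t(h_k,X)_\eps\,d\beta_k .
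\end{multline}
\end{definition}

Galerkin's method produces such solutions, as in \cite{DHM,DMM2}. Our results hold for all of them, however they are obtained. For $q\ge0$, let $\mathrm{Lip}_q$ be the set of $\psi:H\to\mathbb R$ such that
\[
|\psi(X)-\psi(Y)|\le(1+|X|+|Y|)^q|X-Y| .
\]
For probability measures on $H$, put $\mathsf d_q(\mu,\mu')=\sup_{\psi\in\mathrm{Lip}_q}|\mu(\psi)-\mu'(\psi)|$. Thus $\mathsf d_0$ is the Wasserstein distance, while $\mathsf d_1$ also controls energies and covariances.

\begin{theorem}\label{thm1}
Let $N\in\mathbb N$, $q\ge0$ and $m=12N+8$. Assume \textup{(H$_m$)} and \textup{(ND)}. Then \eqref{PEN} is globally well-posed in $H^m$ and has a unique invariant measure $\mu$. There is a constant $C$, independent of $\eps$ and $\alpha$, such that every Leray--Hopf solution $X^\eps$ of \eqref{SNS} has the following properties.
\begin{enumerate}
\item[(a)] If $|X^\eps(0)|_\eps\le R$ almost surely, with $R\ge2$, then
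\[
\mathsf d_q(\Law X^\eps(t),\mu)\le C\kappa^{2N+2}\qquad\text{for all }t\ge C(\log^2\kappa+\log R).
\]
\item[(b)] If $X^\eps(0)=x\in H^m$ and $X$ solves \eqref{PEN} with the same datum, then
\[
\sup_{t\ge0}\,\mathsf d_q(\Law X^\eps(t),\Law X(t))\le C_x\kappa^{2N+2},
\]
where $C_x$ depends on $x$ only through a bound on $\|x\|_m$.
\item[(c)] For any initial law and any $\psi\in\mathrm{Lip}_0$ with $|\psi|\le1$, almost surely,
\[
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\psi(X^\eps(t))\,dt-\mu(\psi)\Big|\le C\kappa^{2N+2}.
\]
\end{enumerate}
\end{theorem}

For $x\in H^1_\eps$, equation \eqref{SNS} has a unique maximal strong solution in $C([0,\tau_\eps);H^1_\eps)\cap L^2_{loc}([0,\tau_\eps);H^2_\eps)$. On $\{\tau_\eps<\infty\}$ it satisfies, almost surely,
\begin{equation}\label{blow}
\sup_{t<\tau_\eps}\|X^\eps\|_{1,\eps}^2+\int_0^{\tau_\eps}\|X^\eps\|_{2,\eps}^2=\infty .
\end{equation}
This is the local theory of \cite{AV}, with the coercivity given by \eqref{comm}; see also \cite{DMM2}.

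\begin{theorem}\label{thm2}
Assume only \textup{(H$_8$)}. For all $p,R\ge1$ there is a constant $C$ such that, whenever $\|x\|_8\le R$,
\[
\PP(\tau_\eps\le T)\le C\,T\,\kappa^p\qquad\text{for all }T\ge1 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $N=0$, the measure $\mu$ does not depend on $\eps$ or $\alpha$. The errors vanish in the whole range $\alpha=o(\eps^{-1})$.
\item Taking expectations in (c) shows that the law of any stationary Leray--Hopf solution is within $C\kappa^{2N+2}$ of $\mu$ in the bounded Lipschitz distance. By (a), any two solutions have the same long-time statistics up to this error. The order is limited only by the smoothness of the noise.
\item Theorem \ref{thm2} applies to the noise of \cite{DMM2}, if smooth enough, with no additional force. We do not know whether (ND) can be replaced in Theorem \ref{thm1} by a finite-dimensional forcing. We do not prove lower bounds on the errors, and we do not treat lateral walls.
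\end{enumerate}
\end{remark}

\section{Estimates on the hydrostatic models}\label{sPE}

From now on $m=12N+8$ and $\delta=\kappa^{2N+2}$. The letter $M$ stands for a continuous local martingale, which may change from line to line.

\subsection{Corrections and residuals}

The residuals of \eqref{PEN} in the Navier--Stokes equations are
\[
\cR=\cN_\eps-\cN-\cC,\qquad\cR_k=\cT_k-\bP T_k-\cC_k .
\]
Note that $\cC_k=\cR_k=0$ when $\phi_k=0$.

\begin{lemma}\label{lemC}
The map $X\mapsto(\cC(X),(\cC_k(X))_k)$ is Lipschitz from $H$ to $\ell^2(H)$, bounded from $H$ to $\ell^2(H^2)$, and of linear growth from $H^m$ to $\ell^2(H^m)$, uniformly in $\eps$ and $\alpha$. Moreover, with $\Theta(X)=(1+\|X\|_m)^{20N+4}$,
\begin{equation}\label{resid}
\|\cR(X)\|_4^2+\sum_k\|\cR_k(X)\|_4^2\le C\delta^2\Theta(X).
\end{equation}
\end{lemma}

\begin{proof}
The map $r$ is the sum of a linear and a quadratic term, each involving at most three derivatives. The $r_k$ are linear, of order two and square summable in $k$. They satisfy the same bounds as $r$ below, so we treat only $r$.

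Since $\eps n\le1$, the operator $\cS E_N$ has norm at most $C\eps^2n$ on each Sobolev space. For $|X|\le2n$ and $j\le m$, Bernstein's inequality and the tame product rule give
\[
\|\cC(X)\|_j\le C\eps^2n\,(1+\alpha^2)\,n^3(1+n^{3/2}|X|)\|\cS X\|_j\le C\kappa^2n^{13/2}\|\cS X\|_j .
\]
In the same way, $\cC$ has Lipschitz constant at most $C\kappa^2n^{13/2}$ on $H$. As $\|\cS X\|_2\le2n^3$ and $\kappa^2n^{10}=1$, the first three claims follow.

For \eqref{resid}, we have for $j\le m-3$
\[
\eps^2\|r(X)-r(Y)\|_j\le C\kappa^2(1+\|X\|_m+\|Y\|_m)\|X-Y\|_{j+3} .
\]
By \eqref{exact},
\begin{multline*}
\cR(X)=\eps^{2N+2}(-\W^*\W)^NJ^{-1}\W^*r(X)+(1-\chi)E_Nr(X)\\
+\chi(I-\cS)E_Nr(X)+\chi\cS E_N\big(r(X)-r(\cS X)\big).
\end{multline*}
The first term is bounded in $H^4$ by $\eps^{2N+2}\|r(X)\|_{2N+5}$. For the other three we use
\[
\|E_Nr\|_j\le C\eps^2\|r\|_{j+2N-1},\qquad1-\chi\le\kappa^{2N}|X|^{10N},\qquad\|(I-\cS)y\|_j\le\kappa^{2N}\|y\|_{j+10N}.
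\]
No more than $m$ derivatives of $X$ are needed.
\end{proof}

\subsection{A Lyapunov function}

All the hydrostatic equations we meet have the form
\begin{equation}\label{gen}
dX+(AX+\cN(X))dt+\sum_k\bP T_kX\,d\beta_k=g\,dt+\sum_kg_k\,d\beta_k ,
\end{equation}
where $g$ and $(g_k)$ are adapted and locally Lipschitz functions of $X\in H^m$. By \eqref{comm}, the linear part is coercive on the triple $H^{m+1}\subset H^m\subset H^{m-1}$. The convection term is locally Lipschitz from $H^m$ to $H^{m-1}$. Truncation and the variational theory \cite{LR} therefore give a unique maximal solution, which is continuous in $H^m$ and can cease to exist only if $\|X\|_m$ becomes unbounded.

\begin{proposition}\label{Lyap}
Let $p,K\ge1$. There are a constant $C$ and a continuous function $\cV\ge(1+\|\cdot\|_m)^p$ on $H^m$, bounded on bounded sets, with the following property. If
\begin{equation}\label{adm}
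\|g\|_2^2+\sum_k\|g_k\|_2^2\le K,\qquad\|g\|_m^2+\sum_k\|g_k\|_m^2\le K(1+\|X\|_m^2),
\end{equation}
then the solution of \eqref{gen} satisfies $d\cV(X)\le(C-\cV(X))dt+dM$. In particular it is global, and
\begin{equation}\label{mom}
\E\cV(X(t))\le e^{-t}\E\cV(X(0))+C,\qquad\PP\Big(\sup_{[0,T]}\cV(X)\ge\ell\Big)\le\frac{\E\cV(X(0))+CT}\ell .
\end{equation}
\end{proposition}

By Lemma \ref{lemC}, this applies to \eqref{PEN}, uniformly in $\eps$ and $\alpha$.

\begin{proof}
We write $\jp y=(1+|y|^2)^{1/2}$, with $|y|$ the pointwise modulus. We estimate six functionals $y_0,\dots,y_5\ge1$ in turn. The first five are $C^2$ on $H^{m-1}$, where $X$ is an It\^o process. For the last one we use the variational It\^o formula.

\step{Step 1: Energy and Lebesgue norms.}
Let $y_0=1+|X|^2$. By \eqref{poinc} and \eqref{comm},
\begin{equation}\label{y0}
dy_0+\tfrac12\|X\|_1^2dt\le C\,dt+dM,\qquad d\jp M\le Cy_0\,dt .
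\end{equation}
Next we write the pressure explicitly. Since $\dv\bar v=0$, we have $\dv T_k\bar v=\dv(\bar v\cdot\nabla_H\phi_k)$, and $\dv\cD\bar v=[\dv,\cD]\bar v$ is of second order in $\bar v$. Hence \eqref{gen} reads
\[
dX+\big(-\Delta X+u\cdot\nabla X-\cD X+(\nabla_H\pi+\nabla_H\pi',0)\big)dt+\sum_kT_kX\,d\beta_k=g\,dt+\sum_kG_k\,d\beta_k .
\]
Here $\pi=(-\Delta_H)^{-1}\dv\dv\overline{v\otimes v}$, and neither $\pi'+\int_0^z\theta$ nor $G_k-g_k$ depends on $z$. By the Calder\'on--Zygmund theorem, uniformly for $\gamma\in[2,4]$,
\[
\|\pi'\|_{L^\gamma}^2+\sum_k\|G_k\|_{L^\gamma}^2\le C(1+\|X\|_{L^\gamma}^2).
\]

We apply It\^o's formula to $y=\int\jp X^\gamma$, and set $D=\int\jp X^{\gamma-2}|\nabla X|^2$. The Laplacian contributes at most $-\gamma D$, and the transport terms integrate to zero. The contribution of $\cD$ cancels the part of the It\^o correction that is quadratic in $T_kX$. The term with $\pi'$, once integrated by parts, and the terms with $g$ and $G_k$ are bounded by $CD^{1/2}y^{1/2}+Cy$. Thus
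\begin{equation}\label{Lg}
dy+\tfrac32D\,dt\le(Cy+4|I_\gamma|)dt+dM,\qquad d\jp M\le Cy^2dt,\qquad I_\gamma=\int\nabla_H\pi\cdot\jp X^{\gamma-2}v .
\end{equation}
Nash's inequality, applied to $\jp X^{\gamma/2}$, also gives
\begin{equation}\label{Nash}
y^{5/3}\le Cy_0^{4/3}(y+D).
\end{equation}

\step{Step 2: The pressure term for $\gamma$ close to $2$.}
Let $\nu\in(0,\frac12]$ and $\gamma=2+\nu$, and write $y_1,D_1$ for $y,D$. Define functions on $\T^2$ by $F^2=\overline{\jp X^2}$ and $b^2=\overline{|\nabla X|^2}$. The Jensen and Cauchy--Schwarz inequalities in $z$ give
\[
\int F^\gamma\le y_1,\qquad|\nabla_HF|\le b,\qquad F^\nu|\nabla_HF|^2\le\overline{\jp X^\nu|\nabla X|^2}.
\]
Ladyzhenskaya's inequality for $F^{\gamma/2}$ then yields $\|F\|_{L^{2\gamma}}^\gamma\le Cy_1^{1/2}(y_1+D_1)^{1/2}$. Since $\dv\bar v=0$,
\[
I_\gamma=\int_{\T^2}\nabla_H\pi\cdot\overline{(\jp X^\nu-F^\nu)v}-\nu\int_{\T^2}\pi F^{\nu-1}\bar v\cdot\nabla_HF .
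\]
The ratio $\xi=\jp X/F$ satisfies $\overline{\xi^2}=1$ and $\xi|\xi^\nu-1|\le\nu(1+\xi^2)$. So the average in the first integral is bounded by $2\nu F^{1+\nu}$. Moreover,
\[
\|\nabla_H\pi\|_{L^{2\gamma/(\gamma+1)}}\le C\|F\|_{L^{2\gamma}}\|b\|_{L^2},\qquad\|\pi\|_{L^\gamma}\le C\|F\|_{L^{2\gamma}}^2 .
\]
H\"older's inequality gives $|I_\gamma|\le C\nu\|X\|_1\|F\|_{L^{2\gamma}}^\gamma$. The factor $\nu$ is the point of this step. We obtain, with $C_0$ independent of $\nu$,
\begin{equation}\label{y1}
dy_1+D_1dt\le(C+C_0\nu^2\|X\|_1^2)\,y_1\,dt+dM .
\end{equation}

\step{Step 3: The $L^4$ norm.}
Write $y_2,D_2$ for $y,D$ when $\gamma=4$. Integration by parts gives $|I_4|\le CD_2^{1/2}\|\pi F\|_{L^2}\le CD_2^{1/2}\|F\|_{L^6}^3$. By the Gagliardo--Nirenberg inequality on $\T^2$,
\[
\|F^2\|_{L^3}^3\le C\|F^2\|_{L^{1+\nu/2}}^{1+\nu/2}\|F^2\|_{H^1}^{2-\nu/2}\le Cy_1(y_2+D_2)^{1-\nu/4}.
\]
Young's inequality and \eqref{Lg} yield
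\begin{equation}\label{y2}
dy_2+D_2dt\le(Cy_2+C_\nu y_1^{4/\nu})dt+dM .
\end{equation}

\step{Step 4: The vertical derivative.}
Since the $\phi_k$ do not depend on $z$, the field $\zeta=\partial_zX$ satisfies
\begin{multline*}
d\zeta+\big(-\Delta\zeta+u\cdot\nabla\zeta-\cD\zeta+\partial_zv\cdot\nabla_HX-(\dv v)\zeta-(\nabla_H\theta,0)\big)dt+\sum_kT_k\zeta\,d\beta_k\\
=\partial_zg\,dt+\sum_k\partial_zg_k\,d\beta_k .
\end{multline*}
Let $y_3=\int\jp\zeta^4$ and $D_3=\int\jp\zeta^2|\nabla\zeta|^2$. The noise and the forces are treated as in Step 1, using $H^2\subset W^{1,4}$. In the last three drift terms on the left, we move the horizontal derivative off $X$. Their contribution is at most
\[
C\int|X|\jp\zeta^3|\nabla\zeta|\le C\|X\|_{L^4}\|\jp\zeta^2\|_{L^4}D_3^{1/2}\le Cy_2^{1/4}y_3^{1/8}(y_3+D_3)^{7/8}.
\]
An integration by parts in $z$ also gives $\|\zeta\|_{L^4}^4\le3\|X\|_{L^4}\|\zeta\|_{L^4}D_3^{1/2}$. Hence
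\begin{equation}\label{y3}
dy_3+D_3dt\le Cy_2^2y_3\,dt+dM,\qquad y_3^{3/2}\le Cy_2^{1/2}(1+D_3).
\end{equation}

\step{Step 5: Sobolev norms.}
Let $y_4=1+\|X\|_2^2$ and $y_5=1+\|X\|_m^2$. The linear terms and the noise are controlled by \eqref{poinc}, \eqref{comm} and \eqref{adm}. For the convection term at the level $H^2$, we have
\[
\jp{\Delta(u\cdot\nabla X),\Delta X}=\Big\langle\Delta u\cdot\nabla X+2\sum_i\partial_iu\cdot\nabla\partial_iX,\Delta X\Big\rangle .
\]
Use $\partial_zw=-\dv v$. Every term without a horizontal derivative of $w$ is then a product of one first derivative and two second derivatives of $X$. After one integration by parts, it is bounded by $C[X]_{4,\infty}[\nabla^2X]_{4,2}\|X\|_3$. The remaining terms are $\jp{\zeta\Delta_Hw+2\nabla_Hw\cdot\nabla_H\zeta,\Delta X}$. Moving $\nabla_H$ off $\zeta$, we bound them by
\[
C[\zeta]_{4,2}\big([\Delta_Hw]_{2,\infty}[\Delta X]_{4,2}+[\nabla_Hw]_{4,\infty}\|X\|_3\big).
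\]
By \eqref{aniso}, the total is at most $C(y_2+y_3)^{1/4}\|X\|_2^{1/2}\|X\|_3^{3/2}$.

At the level $H^m$, the product rule in $L^4\times W^{m-1,4}$ and the embedding $H^{3/4}\subset L^4$ give $\|u\cdot\nabla X\|_{m-1}\le C\|X\|_2\|X\|_{m+3/4}$. Therefore
\begin{equation}\label{y45}
dy_4+\|X\|_3^2dt\le C(y_2+y_3)y_4\,dt+dM,\qquad dy_5+\|X\|_{m+1}^2dt\le Cy_4^4y_5\,dt+dM .
\end{equation}
For each $i=1,\dots,5$, the martingale part of $y_i$ satisfies $d\jp M\le Cy_i^2dt$.

\step{Step 6: Construction of $\cV$.}
Denote by $\mathcal L$ the drift of a functional of $X$. In \eqref{y2}, \eqref{y3} and \eqref{y45}, the dissipation controls a power of $y_i$ larger than one, up to a polynomial in the previous functionals. This follows from \eqref{Nash}, from \eqref{y3}, and from $\|X\|_j^{j+1}\le|X|\,\|X\|_{j+1}^j$. Note also that $y_0\le y_2$. By Young's inequality, there is $\ell\ge1$, depending only on $m$, such that for all $a\ge1$,
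\begin{align*}
\mathcal Ly_i^a&\le-2y_i^a+C_a(y_2+\dots+y_{i-1})^{\ell a}\qquad(i=3,4,5),\\
\mathcal Ly_2^a&\le-2y_2^a+C_{a,\nu}(y_0^{2a}+y_1^{4a/\nu}).
\end{align*}
Now let $\Psi=e^{\eta y_0}y_1^a$, where $\eta>0$ is small and independent of $a$ and $\nu$. If $aC_0\nu^2\le\eta/4$, then \eqref{y0} and \eqref{y1} give
\[
\mathcal L\Psi\le\Big(C_a-\frac\eta8\|X\|_1^2-a\frac{D_1}{y_1}\Big)\Psi .
\]
By \eqref{Nash}, the bracket is less than $-2$ outside a set on which $y_0$ and $y_1$ are bounded. Hence $\mathcal L\Psi\le-2\Psi+C$.

Take $a_5=p$, then $a_i=\ell a_{i+1}$ for $i=4,3,2$, and $a_1=4a_2/\nu$. The condition $a_1C_0\nu^2=4a_2C_0\nu\le\eta/4$ holds for $\nu$ small. We set
\[
\cV=2^py_5^{a_5}+K_4y_4^{a_4}+K_3y_3^{a_3}+K_2y_2^{a_2}+K_1e^{\eta y_0}y_1^{a_1}.
\]
Choosing $K_4,K_3,K_2,K_1$ large, in this order, gives $\mathcal L\cV\le C-\cV$. Localisation and the maximal inequality for nonnegative supermartingales give global existence and \eqref{mom}.
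\end{proof}

\subsection{Feedback and mixing}\label{sFeed}

Our feedback is always of the form
\begin{equation}\label{fb}
g=\lambda e^{-A/\lambda}\rho,\qquad\lambda\ge1,
\end{equation}
where $\rho$ is the difference between the target and the controlled solution. Since $\xi+\lambda e^{-\xi/\lambda}\ge\lambda$ for $\xi\ge0$, the spectral theorem gives
\begin{equation}\label{gain}
\tfrac12\|\rho\|_{j+1,\eps}^2+2(g,A^j\rho)_\eps\ge\tfrac12\lambda\|\rho\|_{j,\eps}^2,\qquad\|g\|_s\le C_s\lambda^{1+s/2}|\rho| .
\end{equation}
This also holds with $\eps=0$.

Under (ND), put $|g|_*^2=\sum_j\jp{g,e_j}^2/b_j^2$, so that $|g|_*\le C\|g\|_{s_0}$. Fix a finite horizon and a \emph{budget} $B>0$. We add $g\,dt$ to the right-hand side of \eqref{PEN}, and set $g=0$ from the first time $\tau$ at which $\int_0^t|g|_*^2$ reaches $B$. This amounts to shifting the Brownian motions $\beta_{k(j)}$.

By Girsanov's theorem, there is a probability $\QQ\sim\PP$ under which the controlled process solves \eqref{PEN} itself. In particular it does not explode. The $\beta_k$ with $\phi_k\ne0$ remain Brownian motions under $\QQ$. The density $\Gamma_t=d\PP/d\QQ|_{\cF_t}$ is a $\QQ$-martingale starting from $1$, and
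\begin{equation}\label{Gir}
d\jp\Gamma=\Gamma^2|g|_*^2dt,\qquad\E_\QQ\Gamma_t^p\le e^{p(p-1)B/2}\quad(p\ge1),\qquad\E\,\Gamma_t^{-2}\le e^B .
\end{equation}

Let $P_t$ be the Markov semigroup of \eqref{PEN} on $H^m$. What matters in the next statement is that it covers transport noise and is uniform in $\eps$ and $\alpha$.

\begin{proposition}\label{mix}
Assume \textup{(ND)}, and let $\cV$ be given by Proposition \ref{Lyap}. Then $P_t$ has a unique invariant measure $\mu$, and there are $C,c>0$ such that
\[
|P_t\psi(x)-\mu(\psi)|\le Ce^{-ct}\cV(x)^{1/2}\qquad\text{whenever }|\psi|\le\cV^{1/2}.
\]
\end{proposition}

\begin{proof}
We use Harris' theorem in the following form \cite{HM11,Hai}. Suppose that a Markov kernel satisfies $PV\le\gamma V+K$ with $\gamma<1$. Suppose also that, on each sublevel set of $V$, the total variation distance between $P(x,\cdot)$ and $P(x',\cdot)$ is bounded away from $1$. Then $P$ has a unique invariant measure, and $P^n$ converges to it geometrically in the norm weighted by $1+V$. The constants depend only on those in the two assumptions.

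We apply this to $P_1$ and $V=\cV^{1/2}$. The first assumption follows from \eqref{mom}. For the second, let $\|x\|_m,\|x'\|_m\le R$, and let $X$ solve \eqref{PEN} from $x$. On $[0,1)$, let $Y$ be the controlled solution from $x'$, with $\rho=X-Y$ and
\[
\lambda=\Lambda\big(1+\|X\|_m^2+(1-t)^{-1}\big).
\]
The convection terms contribute $|\jp{u(\rho)\cdot\nabla X,\rho}|\le C\|X\|_m\|\rho\|_1|\rho|$. By \eqref{comm}, Lemma \ref{lemC} and \eqref{gain}, for $\Lambda$ large and $t<\tau$,
\[
d|\rho|^2+\tfrac14\lambda|\rho|^2dt\le dM,\qquad d\jp M\le C|\rho|^4dt .
\]
Enlarging $\Lambda$, we get $\E[\mathbf1_{t<\tau}|\rho(t)|^4]\le(1-t)^{\Lambda/4}|x-x'|^4$. If $\Lambda\ge8(2+s_0)$, then \eqref{gain} and \eqref{mom} give $\E\int_0^1|g|_*^2\le C_R$, whatever the budget.

With $B=2C_R$, the budget is not exhausted before time $1$ with probability at least $\frac12$. Under $\QQ$, the process $Y$ solves \eqref{PEN}, so it extends continuously to $t=1$. On the above event, $Y(1)=X(1)$. By \eqref{Gir}, for any Borel set $U$,
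\[
P_1(x,U)\le\tfrac12+\PP(Y(1)\in U)\le\tfrac12+e^{B/2}P_1(x',U)^{1/2}.
\]
Hence $P_1(x,U)-P_1(x',U)\le1-e^{-B}/16$, which is the second assumption. Non-integer times are covered by $P_tV\le CV$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sP1}

The energy inequality holds only from almost every initial time. The following lemma allows us to use it as a differential inequality.

\begin{lemma}\label{cmp}
Let $\tau$ be a stopping time, and let $y,\Xi\ge0$ be progressively measurable processes with locally bounded paths. Suppose that almost surely, for $s=0$ and almost every $s$, and for all $t\in[s,\tau)$,
\[
y(t)+\tfrac12\int_s^ty\le y(s)+\int_s^t\Xi+M_t-M_s,\qquad d\jp M\le\Xi y\,dt .
\]
Then, for every integer $p\ge1$,
\[
\E[\mathbf1_{t<\tau}\,y(t)^p]\le e^{-t/4}\E y(0)^p+C_p\sup_{s\le t}\E\,\Xi(s)^p .
\]
\end{lemma}

\begin{proof}
Let $dY=-\frac12Y\,dt+\mathbf1_{t<\tau}(\Xi\,dt+dM)$ with $Y(0)=y(0)$. Put $z=y-Y$ and $k(t)=z(t)+\frac12\int_0^tz$. For $t<\tau$, we have $k(t)\le0$, and $k(t)\le k(s)$ for almost every $s\le t$. Hence
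\[
z(t)=k(t)-\tfrac12\int_0^te^{-(t-s)/2}k(s)\,ds\le e^{-t/2}k(t)\le0 .
\]
So $y\le Y$ before $\tau$, and $Y\ge0$ at all times. It\^o's formula gives $dY^p\le(-\frac14Y^p+C_p\Xi^p)dt+dM$, and the claim follows.
\end{proof}

Let $X^\eps$ be a Leray--Hopf solution. In \eqref{EI} we use \eqref{poinc}, \eqref{Tk} and the identity $(h_k,\cT_kX^\eps)_\eps=-(\cT_kh_k,X^\eps)_\eps$. This shows that $y=|X^\eps|_\eps^2$ satisfies the assumption of Lemma \ref{cmp} with a constant $\Xi$ and $\tau=\infty$. Therefore
\begin{equation}\label{NSmom}
\E|X^\eps(t)|_\eps^{2p}\le e^{-t/4}\E|X^\eps(0)|_\eps^{2p}+C_p .
\end{equation}

Call a deterministic time $s$ \emph{admissible} if \eqref{EI} holds almost surely from $s$. By Fubini's theorem, almost every $s$ is admissible. If $s$ is admissible and $\Omega'\in\cF_s$ has positive probability, then $X^\eps(s+\cdot)$ is a Leray--Hopf solution under $\PP(\cdot\mid\Omega')$. We use this freely below.

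By \eqref{NSmom} and \eqref{mom}, the quantities to be estimated are bounded, so we may assume that $\kappa$ is small. We normalise $\psi\in\mathrm{Lip}_q$ by $\psi(0)=0$, and choose $\cV$ so that $|\psi|\le\cV^{1/2}$.

\step{Step 1: Relative energy with feedback.}
Let $x_0$ be $\cF_0$-measurable, with
\[
\|x_0\|_m\le R,\qquad|X^\eps(0)-x_0|_\eps\le d ,
\]
for deterministic $R$ and $d$. On the stochastic basis of $X^\eps$, let $X$ be the controlled solution of \eqref{PEN} from $x_0$, as in Section \ref{sFeed}, with
\[
\rho=X^\eps-X,\qquad\lambda=\Lambda(1+\|X\|_m^2).
\]
We claim that for $\Lambda$ large, for any budget and horizon, and for every integer $p\ge1$,
\begin{equation}\label{key}
\E_\QQ\big[\mathbf1_{t<\tau}|\rho(t)|_\eps^{2p}\big]+\E_\QQ|g(t)|_*^{2p}\le C_{p,R}\big(e^{-t/8}d^{2p}+\delta^{2p}\big).
\end{equation}

By the definition of the residuals,
\begin{equation}\label{rho}
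d\rho+\big(A\rho+\cN_\eps(X^\eps)-\cN_\eps(X)+\cR(X)+g\big)dt+\sum_k(\cT_k\rho+\cR_k(X))\,d\beta_k=0
\end{equation}
in the weak sense. The process $X$ is continuous in $H^8$ and has its drift in $L^2_{loc}(\mathbb R_+;H^7)$. So It\^o's product rule for $(X^\eps,X)_\eps$ holds, as one sees by truncating the Fourier series of $X$. We add \eqref{EI} to It\^o's formula for $|X|_\eps^2$ and subtract twice the product rule. All quadratic terms polarise, and the convection terms combine into
\[
\mathfrak b=\jp{u(\rho)\cdot\nabla X,\rho}+\eps^2\jp{u(\rho)\cdot\nabla\W X,\W\rho}.
\]
Write $\rho^\theta$ for the tracer component of $\rho$. In integrated form, from $s=0$ and from almost every $s$, we obtain
\begin{multline*}
d|\rho|_\eps^2+\big(2\|\rho\|_{1,\eps}^2+\mathfrak a(\rho)+2\jp{\rho^\theta,\W\rho}+2\mathfrak b+2(\cR+g,\rho)_\eps\big)dt\\
\le\sum_k|\cT_k\rho+\cR_k|_\eps^2dt-2\sum_k(\cR_k,\rho)_\eps\,d\beta_k .
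\end{multline*}

Since $|u(\rho)|\le2\|\rho\|_1$, we have
\[
|\mathfrak b|+|\jp{\rho^\theta,\W\rho}|\le C(1+\|X\|_m)\|\rho\|_1|\rho|_\eps .
\]
By \eqref{Tk}, \eqref{resid} and the skewness of $\cT_k$,
\[
\sum_k|\cT_k\rho+\cR_k|_\eps^2+2|(\cR,\rho)_\eps|\le\mathfrak a(\rho)+C|\rho|_\eps^2+C\delta^2\Theta(X).
\]
Young's inequality produces the term $C(1+\|X\|_m^2)|\rho|_\eps^2$, which is the usual source of the Gr\"onwall factor. For $\Lambda$ large it is absorbed by \eqref{gain}. Thus, before $\tau$,
\[
d|\rho|_\eps^2+\tfrac12|\rho|_\eps^2dt\le C\delta^2\Theta(X)\,dt+dM,\qquad d\jp M\le C\delta^2\Theta(X)|\rho|_\eps^2dt .
\]

Only the $\beta_k$ with $\phi_k\neq0$ occur in $M$, so $M$ is also a local martingale under $\QQ$. Under $\QQ$, all moments of $\|X(t)\|_m$ are bounded uniformly in $t$, by \eqref{mom}. Lemma \ref{cmp} gives the bound on $\rho$ in \eqref{key}. The bound on $g$ follows from $|g|_*\le C\lambda^{1+s_0/2}|\rho|\mathbf1_{t<\tau}$ and the Cauchy--Schwarz inequality.

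\step{Step 2: Comparison of laws up to time $1/\delta$.}
Assume now that $d\le R\delta$. We show that
\begin{equation}\label{shadow}
|\E\psi(X^\eps(t))-\E P_t\psi(x_0)|\le C_R\,\delta\qquad\text{for }0\le t\le1/\delta .
\end{equation}
Take the budget $B=1$. By \eqref{Gir}, moments under $\PP$ are controlled by moments of twice the order under $\QQ$. By \eqref{key},
\[
\QQ(\tau\le t)\le\E_\QQ\Big(\int_0^t|g|_*^2\Big)^8\le C(t\delta^2)^8\le C\delta^8 ,
\]
so that $\PP(\tau\le t)\le C\delta^4$. On this event we bound $\rho$ by \eqref{NSmom} and \eqref{mom}, and on its complement by \eqref{key}. This gives $\E|\rho(t)|^2\le C\delta^2$, and hence
\[
|\E\psi(X^\eps(t))-\E\psi(X(t))|\le C\delta .
\]

It remains to remove the feedback. Let $0=t_0<\dots<t_I=t$ be the integers in $[0,t)$ followed by $t$. Under $\QQ$, the process $X$ is Markov with semigroup $P_t$, and $\Gamma$ is a martingale. Therefore
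\begin{align*}
\E\psi(X(t))-\E P_t\psi(x_0)&=\E_\QQ\big[(\Gamma_t-1)\psi(X(t))\big]\\
&=\sum_{i=1}^I\E_\QQ\Big[(\Gamma_{t_i}-\Gamma_{t_{i-1}})\big(P_{t-t_i}\psi(X(t_i))-\mu(\psi)\big)\Big].
\end{align*}
By \eqref{Gir} and \eqref{key},
\[
\E_\QQ|\Gamma_{t_i}-\Gamma_{t_{i-1}}|^2=\int_{t_{i-1}}^{t_i}\E_\QQ[\Gamma^2|g|_*^2]\le C\delta^2 .
\]
By Proposition \ref{mix} and \eqref{mom}, the other factor has norm at most $Ce^{-c(t-t_i)}$ in $L^2(\QQ)$. The sum is thus bounded by $C\delta$, independently of $t$. This proves \eqref{shadow}.

\step{Step 3: Capture of a weak solution.}
Let $L=\lceil L_0\log(1/\delta)\rceil$, where $L_0=\max(16,1/c)$ and $c$ is the rate in Proposition \ref{mix}. We claim that there are constants $R_0,c_0>0$ with the following property. Suppose that $|X^\eps(0)|_\eps\le1/\delta$ and that $L$ is admissible. Then there are an event $\cG\in\cF_{2L}$ with $\PP(\cG)\ge c_0$, and an $\cF_{2L}$-measurable $x_1$, such that on $\cG$
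\begin{equation}\label{capt}
\|x_1\|_m\le R_0,\qquad|X^\eps(2L)-x_1|_\eps\le R_0\delta .
\end{equation}

By \eqref{NSmom}, there is a constant $R_1$ such that $|X^\eps(L)|_\eps\le R_1$ with probability at least $\frac12$. We condition on this event and apply Step 1 from time $L$, with $x_0=0$ and $d=R_1$, taking $L$ as the new origin of time. By \eqref{key},
\[
\E_\QQ\int_0^L|g|_*^2\le C(R_1^2+L\delta^2)\le C',\qquad\E_\QQ[\mathbf1_{L<\tau}|\rho(L)|_\eps^2]\le C\delta^2 .
\]
Moreover $\E_\QQ\|X(L)\|_m^2\le C$, and none of these constants depends on the budget. Take $B=4C'$, $x_1=X(L)$ and $R_0$ large. By Markov's inequality, \eqref{capt} holds with $\QQ$-probability at least $\frac12$. By \eqref{Gir}, it holds with conditional $\PP$-probability at least $e^{-B}/4$. The claim follows with $c_0=e^{-B}/8$.

\step{Step 4: Proof of (a) and (b).}
Let $I=\lceil2c_0^{-1}\log(1/\delta)\rceil$ and $T_*=(2I+1)L$. Then $T_*\le C\log^2\kappa$, and $T_*+1\le1/\delta$ for small $\kappa$. Let $t\ge T_*+1+C\log R$. Choose $s\in[t-T_*-1,t-T_*]$ such that all the times in $s+\mathbb N$ are admissible. If $C$ is large, \eqref{NSmom} bounds the moments of $|X^\eps|_\eps$ of order $2q+4$ after time $s$, independently of $R$.

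Put $s_i=s+2iL$. For $i=1,\dots,I$ in turn, we apply Step 3 on $[s_{i-1},s_i]$, conditionally on the event that no capture has occurred yet and that $|X^\eps(s_{i-1})|_\eps\le1/\delta$. This defines disjoint events $\cG_i\in\cF_{s_i}$, on which \eqref{capt} holds at time $s_i$ with some $x_i$. They satisfy
\[
\PP\Big(\Omega\setminus\bigcup_i\cG_i\Big)\le(1-c_0)^I+CI\delta^4\le C\delta^2 .
\]
By the Cauchy--Schwarz inequality, this exceptional event contributes at most $C\delta$ to $\E[\psi(X^\eps(t))-\mu(\psi)]$.

Conditionally on $\cG_i$, we apply \eqref{shadow} from time $s_i$. Since $L\le t-s_i\le1/\delta$, Proposition \ref{mix} then gives
\[
\big|\E[\psi(X^\eps(t))\mid\cG_i]-\mu(\psi)\big|\le C\delta+Ce^{-cL}\le C\delta .
\]
Averaging over $i$ proves (a).

In (b), the times $t\le1/\delta$ are covered by \eqref{shadow} with $x_0=x$. For $t\ge1/\delta$ and $\kappa$ small, both laws are within $C_x\delta$ of $\mu$, by (a) and Proposition \ref{mix}.

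\step{Step 5: Proof of (c).}
Fix $R\ge2$, and let $T_R$ be the threshold time in (a). Applying (a) conditionally on events of $\cF_s$, we get for almost every $s$
\[
\big|\E[\psi(X^\eps(s+T_R))\mid\cF_s]-\mu(\psi)\big|\le C\delta+2R^{-2}|X^\eps(s)|_\eps^2 .
\]
Let $\xi_s=\psi(X^\eps(s+T_R))-\E[\psi(X^\eps(s+T_R))\mid\cF_s]$, in a jointly measurable version. These variables are bounded, and $\E\xi_s\xi_{s'}=0$ when $|s-s'|>T_R$. Hence $\E(T^{-1}\int_0^T\xi)^2\le CT_R/T$. The averages therefore tend to $0$ almost surely along the squares of integers, and then along all $T$ by boundedness.

Finally, the energy inequality from $s=0$ gives
\[
\tfrac12\int_0^T|X^\eps|_\eps^2\le|X^\eps(0)|_\eps^2+CT+M_T,\qquad\jp M_T\le C\int_0^T|X^\eps|_\eps^2 .
\]
By the law of large numbers for martingales, $\limsup_TT^{-1}\int_0^T|X^\eps|_\eps^2\le C$ almost surely. The upper limit in (c) is thus at most $C\delta+CR^{-2}$, and we let $R\to\infty$. \qed

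\section{Proof of Theorem \ref{thm2}}\label{sP2}

Here $N=0$, $m=8$ and $\delta=\kappa^2$. We may assume that $p$ is an integer and that $\kappa$ is small depending on $p$. Without (ND), the feedback cannot be removed by a change of measure. Instead we keep it small enough for Proposition \ref{Lyap} to apply.

Let $X^\eps$ be the maximal strong solution. Let $X$ solve the primitive equations from the same datum, with the feedback \eqref{fb} added, where $\rho=X^\eps-X$ and $\lambda=\Lambda(1+\|X\|_8^2)$. Put $Y=\|\rho\|_{1,\eps}^2$. We switch the feedback off at
\[
\tau=\tau_\eps\wedge\inf\{t<\tau_\eps:\lambda^5Y^{1/2}\ge c_1\},
\]
where $c_1\le1$ is a small constant. By \eqref{gain}, $\|g\|_8\le C$. So $X$ is global and satisfies \eqref{mom} for arbitrarily large exponents.

\step{Step 1: The $H^1$ estimate.}
We apply It\^o's formula to $Y$ before $\tau$, using \eqref{rho}. The Laplacian provides the dissipation $2\|\rho\|_{2,\eps}^2$. Write $\hat\rho=(\rho,\eps\W\rho)$ and $\hat X=(X,\eps\W X)$.

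By \eqref{aniso}, $[u(\rho)]_{4,\infty}^2\le C\|\rho\|_1\|\rho\|_2$. Hence, as in \cite{LT},
\[
|u(\rho)\cdot\nabla\hat\rho|\le[u(\rho)]_{4,\infty}[\nabla\hat\rho]_{4,2}\le CY^{1/2}\|\rho\|_{2,\eps}\le Cc_1\|\rho\|_{2,\eps}.
\]
The other convection terms satisfy
\[
|u(X)\cdot\nabla\hat\rho|+|u(\rho)\cdot\nabla\hat X|\le C\|X\|_8Y^{1/2}.
\]
All three are paired with $A\hat\rho$, whose norm is $\|\rho\|_{2,\eps}$. The buoyancy contributes at most $2Y^{1/2}\|\rho\|_2$.

By \eqref{comm} with $j=1$, the terms containing $\cD$ and the It\^o term $\sum_k\|\cT_k\rho\|_{1,\eps}^2$ together contribute at most
\[
C\|\rho\|_1^2+C\alpha^2\eps^2\|\W\rho\|_1^2\le CY+C\kappa^2\|\rho\|_2^2 .
\]
For the same reason, $\sum_k(\cT_k\rho,A\rho)_\eps^2\le C(Y+\kappa^2\|\rho\|_2^2)Y$.

For the residuals, we write $(\cT_k\rho,A\cR_k)_\eps=-(\rho,\cT_kA\cR_k)_\eps$. By \eqref{Tk} and \eqref{resid}, they contribute at most $CY+C\delta^2\Theta(X)$ to the drift.

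Take $c_1$ and $\kappa$ small and $\Lambda$ large. Young's inequality and \eqref{gain} with $j=1$ give
\begin{equation}\label{H1}
\begin{gathered}
dY+\big(\|\rho\|_{2,\eps}^2+\tfrac14\lambda Y\big)dt\le C\delta^2\Theta(X)\,dt+dM,\\
d\jp M\le C\big(Y+\kappa^2\|\rho\|_2^2+\delta^2\Theta(X)\big)Y\,dt .
\end{gathered}
\end{equation}
If moreover $\Lambda$ is large and $\kappa$ is small depending on $p$, It\^o's formula yields
\begin{equation}\label{H1p}
dY^p\le C_p\big(\delta^2\Theta(X)\big)^pdt+dM .
\end{equation}

\step{Step 2: Conclusion.}
By \eqref{H1}, $\int_0^{\tau\wedge T}\|\rho\|_{2,\eps}^2$ is almost surely finite. Also $Y\le c_1^2$ before $\tau$, and $X$ is locally bounded in $H^8$. In view of \eqref{blow}, the event $\{\tau=\tau_\eps\le T\}$ is negligible. So on $\{\tau_\eps\le T\}$ we have, almost surely, $\tau<\tau_\eps$ and $\lambda(\tau)^5Y(\tau)^{1/2}=c_1$. Then either $Y(\tau)\ge\kappa^2$ or $\lambda(\tau)^5\ge c_1/\kappa$.

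Since $Y(0)=0$, inequality \eqref{H1p}, the maximal inequality and \eqref{mom} give
\[
\PP\Big(\sup_{t<\tau\wedge T}Y\ge\kappa^2\Big)\le C\kappa^{-2p}\,T\delta^{2p}=CT\kappa^{2p}.
\]
The second bound in \eqref{mom}, with $\cV\ge(1+\|\cdot\|_8)^{10p}$, gives
\[
\PP\Big(\sup_{[0,T]}\lambda^5\ge c_1/\kappa\Big)\le CT\kappa^p .
\]
Adding the two estimates proves the theorem. \qed

\end{document}
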